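\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AutP}{\Aut^{\Phi} W}
\newcommand{\AutZ}{\Aut^{0} W}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the linearity of the automorphism group of a graph product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a graph product of arbitrary groups over a graph with no separating intersection of links. We determine, in every characteristic, when the group generated by the partial conjugations and the automorphisms of the vertex groups is linear. The condition is that each non-central vertex group carry an invariant matrix coefficient which vanishes only at the identity. It is necessary over every graph. This decides the linearity of $\Aut W$, in terms of the vertex groups, for all $2$-connected graphs of girth at least five and for free products of two freely indecomposable non-cyclic groups. For example, if $\Lambda$ is an irreducible lattice of higher rank, then $\Aut(\Lambda \ast \Z/2)$ is linear precisely when $\Lambda$ is cocompact. We do not decide whether the basis-conjugating automorphism groups of free groups are linear.
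\end{abstract}

\section{Introduction}

A graph product of groups which are linear in a given characteristic is again linear \cite{BdlN}. Its automorphism group need not be: Formanek and Procesi \cite{FP} showed that $\Aut F_n$ is not linear for $n \geq 3$. Their argument depends on automorphisms which multiply one generator by another. Over many graphs no such automorphisms exist, and $\Aut W$ is assembled from the automorphisms of the vertex groups and from partial conjugations. In this article we find an obstruction to linearity in that setting, and we prove that for a large class of graphs it is the only one.

Let $\Gamma$ be a finite simplicial graph with vertices $v_1, \dots, v_N$, and let $G_1, \dots, G_N$ be non-trivial groups. No finiteness assumption is made on them. The \emph{graph product} $W$ is the quotient of $G_1 \ast \dots \ast G_N$ in which $G_i$ and $G_j$ commute whenever $v_i$ and $v_j$ are adjacent. We write $L_i$ for the link of $v_i$ and $S_i$ for its star, and we call $v_i$ \emph{central} if $S_i = \Gamma$. Given $g \in G_i$ and a connected component $K$ of $\Gamma \setminus S_i$, the \emph{partial conjugation} $\chi_{iK}(g) \in \Aut W$ is defined on $x \in G_j$ by
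$$\chi_{iK}(g)(x) = \begin{cases} g x g^{-1} & \text{if } v_j \in K, \\ x & \text{if } v_j \notin K. \end{cases}$$
A choice of subgroups $\Phi_i \leq \Aut G_i$ determines a subgroup $\Phi = \Phi_1 \times \dots \times \Phi_N$ of $\Aut W$.

\begin{defn}
When $\Inn G_i \leq \Phi_i$ for each $i$, write $\AutP$ for the subgroup of $\Aut W$ generated by $\Phi$ and the partial conjugations. When $\Phi_i = \Inn G_i$ for each $i$, write $\AutZ$ for this group.
\end{defn}

The group $\AutP$ contains $\Inn W$. For cyclic vertex groups, $\AutZ$ is the group studied by Gutierrez, Piggott and Ruane \cite{GPR}.

Throughout, $p$ is zero or a prime. A group is \emph{linear in characteristic $p$} if it embeds in $\GL_d(k)$ for some $d$ and some field $k$ of characteristic $p$, and it is \emph{linear} if this holds for some $p$. A function $f \colon G \to k$ is a \emph{matrix coefficient} if its translates $x \mapsto f(xg)$, $g \in G$, span a finite-dimensional vector space.

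\begin{defn}
A \emph{gauge} on a group $G$, in characteristic $p$, is a matrix coefficient $f$ with values in a field of characteristic $p$ such that
$$f(g) = 0 \iff g = 1.$$
For $\Psi \leq \Aut G$, the gauge is \emph{$\Psi$-invariant} if $f \circ \psi = f$ for each $\psi \in \Psi$.
\end{defn}

A group has a gauge if and only if it is linear. Invariance is a real restriction. For instance, $\Z^2$ has no $\GL_2(\Z)$-invariant gauge, although $\Z^2 \rtimes \GL_2(\Z)$ is linear. Our first result is the obstruction. It holds for every graph.

\begin{thm}\label{Obstruction}
If the subgroup $\langle \Inn W, \Phi \rangle$ of $\Aut W$ is linear in characteristic $p$, then for each non-central vertex $v_i$ the group $G_i$ has a $\Phi_i$-invariant gauge in characteristic $p$.
\end{thm}

Our second result, which also holds for every graph, turns gauges into a representation.

\begin{thm}\label{Representation}
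If each $G_i$ has a $\Phi_i$-invariant gauge in characteristic $p$, then $W \rtimes \Phi$ is linear in characteristic $p$.
\end{thm}

To take account of the partial conjugations we use a condition introduced in \cite{GPR}.

\begin{defn}[SIL]
The graph $\Gamma$ has a \emph{separating intersection of links} (SIL) if, for some distinct non-adjacent vertices $v_i$ and $v_j$, some component of $\Gamma \setminus (L_i \cap L_j)$ contains neither of them.
\end{defn}

The following is our main result.

\begin{thm}\label{Main}
Suppose that $\Gamma$ has no SIL and that $\Inn G_i \leq \Phi_i \leq \Aut G_i$ for each $i$. Then the following are equivalent:
\begin{enumerate}
\item $\AutP$ is linear in characteristic $p$;
\item $G_i$ has a $\Phi_i$-invariant gauge in characteristic $p$ whenever $v_i$ is not central, and $\Phi_i$ is linear in characteristic $p$ whenever $v_i$ is central.
\end{enumerate}
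\end{thm}

Together with the description of $\Aut W$ by Genevois and Martin \cite{GM}, this gives a criterion for the full automorphism group.

\begin{cor}\label{FullAut}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ is $2$-connected (with $N \geq 3$) and has girth at least five;
\item[(b)] $W = G_1 \ast G_2$, and $G_1, G_2$ are freely indecomposable and not infinite cyclic.
\end{enumerate}
Then $\Aut W$ is linear in characteristic $p$ if and only if each $G_i$ has an $\Aut G_i$-invariant gauge in characteristic $p$.
\end{cor}

In \S\ref{ApplicationsSection} we apply the criterion to several classes of vertex groups. Among solvable groups it singles out the abelian ones, up to finite index.

\begin{cor}\label{Solvable}
If $\AutZ$ is linear in characteristic $0$ and $v_i$ is not central, then each finitely generated solvable subgroup of $G_i$ is virtually abelian. If $\Gamma$ has no SIL and no central vertex, and each $G_i$ is finitely generated and virtually solvable, then $\AutZ$ is linear in characteristic $0$ if and only if each $G_i$ is virtually abelian.
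\end{cor}

By a \emph{higher rank lattice} we mean an irreducible lattice in a connected semisimple Lie group of real rank at least two, with trivial center and no compact factors.

\begin{cor}\label{Lattices}
Let $W$ be as in Corollary \ref{FullAut}, and suppose that each $G_i$ is a finite group, a finitely generated abelian group or a higher rank lattice. Then $\Aut W$ is linear if and only if each abelian vertex group has torsion-free rank at most one and each of the lattices is cocompact.
\end{cor}

We also show that $\AutZ$ is linear when $\Gamma$ has no SIL and the vertex groups virtually embed in right-angled Artin groups (Corollary \ref{Special}). Finally, we find $3$-manifolds without $S^1 \times S^2$ summands whose mapping class groups are not linear (Corollary \ref{Manifolds}).

\begin{rem}\label{Open}
Our results stop short of a solution for all graphs. If $\Gamma$ has at least three vertices and no edges, and each $G_i$ is infinite cyclic, then $\Gamma$ has a SIL and $\AutZ$ is the basis-conjugating automorphism group of a free group. Its linearity is a problem of Bardakov \cite[Problem 15.9]{Kourovka}; see also \cite{Bardakov}. Theorem \ref{Obstruction} gives no obstruction there, and Theorem \ref{Main} does not apply. We do not settle that problem, or its analogue for free products of finite cyclic groups.
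\end{rem}

We mention the closest earlier work. For trivial $\Phi$, Theorem \ref{Representation} is the linearity of graph products, due to Berlai and de la Nuez Gonz\'alez \cite{BdlN}. Our representation is modeled on the Tits representation of a Coxeter group and on Humphries' representation of a right-angled Artin group \cite{Humphries}. The use of leading terms to prove faithfulness goes back to work of Nisnevich \cite{Nisnevich} and Shalen \cite{Shalen} on free products and amalgams. Charney, Ruane, Stambaugh and Vijayan \cite{CRSV} showed that, for cyclic vertex groups and no SIL, $\AutZ$ is itself a graph product, and we borrow their auxiliary graph. Aramayona and Mart\'inez-P\'erez carried the Formanek--Procesi obstruction over to right-angled Artin groups \cite{AM1} and constructed linear normal subgroups of $\AutZ$ in that case \cite{AM2}. Avni and Gelander \cite{AG} reproved the Formanek--Procesi theorem using characteristic polynomials, which also enter our proof of Theorem \ref{Obstruction}. Hanany \cite{Hanany} strengthened that theorem by showing that, for $n \geq 3$, $\Inn F_n$ is virtually unipotent in every complex representation of $\Aut F_n$.

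The article is organized as follows. Notation and standard facts are collected in \S\ref{Preliminaries}. Theorem \ref{Obstruction} is proved in \S\ref{ObstructionSection}, Theorem \ref{Representation} in \S\ref{RepresentationSection}, and Theorem \ref{Main} and Corollary \ref{FullAut} in \S\ref{NoSILSection}. The applications occupy \S\ref{ApplicationsSection}, and \S\ref{ExampleSection} works through an example.

\section{Preliminaries}\label{Preliminaries}

In this section we record the facts about graph products, linear groups and matrix coefficients which are used later.

Subgraphs are always full subgraphs. For a subgraph $\Omega$, write $W(\Omega)$ for the subgroup generated by the groups $G_i$ with $v_i \in \Omega$. It is the graph product over $\Omega$, and killing the other vertex groups retracts $W$ onto it. These retractions show that $W(\Omega) \cap W(\Omega') = W(\Omega \cap \Omega')$. Hence each $x \in W$ has a \emph{support} $\supp x$, the smallest subgraph $\Omega$ such that $x \in W(\Omega)$. If $\Gamma$ has no central vertex, then $W$ has trivial center; this follows from Green's normal form \cite{Green}.

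Linearity in characteristic $p$ passes to subgroups, to finite direct products and, by inducing, to overgroups of finite index. We also need the following.

\begin{lem}\label{Quotient}
If $E$ is linear in characteristic $p$ and $M$ is a normal subgroup with centralizer $C$, then $E/C$ is linear in characteristic $p$.
\end{lem}

\begin{proof}
Embed $E$ in $\GL_d(k)$. Then $E$ acts by conjugation on the linear span of $M$ in the algebra of $d \times d$ matrices, and the kernel of this action is $C$.
\end{proof}

Sums and products of matrix coefficients are matrix coefficients. So is the composite of a representation $G \to \GL_d(k)$ with a regular function on $\GL_d$. We shall often combine several functions into one, as follows.

\begin{lem}\label{Combine}
Let $f_1, \dots, f_r \colon G \to k$ be $\Psi$-invariant matrix coefficients whose set of common zeros is $\{1\}$. Then $s_1 f_1 + \dots + s_r f_r$ is a $\Psi$-invariant gauge with values in the rational function field $k(s_1, \dots, s_r)$. \qed
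\end{lem}

Applied to the entries of $g - 1$, this shows that a linear group has a gauge. The next lemma contains the converse.

\begin{lem}\label{Module}
Let $f \colon G \to k$ be a $\Psi$-invariant gauge. There are a finite-dimensional representation $V$ of $G \rtimes \Psi$, a vector $u \in V$ and a linear form $\eps$ on $V$ such that $\Psi$ fixes $u$ and $\eps$, and
$$\eps(gu) = f(g) \quad \text{for each } g \in G.$$
In particular $\eps(u) = 0$. Each of $G$ and $\Psi$ acts faithfully on $V$.
\end{lem}

\begin{proof}
Let $V$ be the span of the translates of $f$, with the actions $(gh)(x) = h(xg)$ and $(\psi h)(x) = h(\psi^{-1}(x))$. Let $u = f$, and let $\eps$ be evaluation at $1$. If $gu = u$, then $f(g) = \eps(u) = 0$ and so $g = 1$. If $\psi$ acts trivially, then $gu = \psi(gu) = \psi(g)u$, and so $\psi(g) = g$, for each $g \in G$.
\end{proof}

\section{An obstruction to linearity}\label{ObstructionSection}

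In this section we prove Theorem \ref{Obstruction}. The gauge measures how far an element $g$ and a fixed conjugate of $g$ are from generating a unipotent group.

\begin{proof}[Proof of Theorem \ref{Obstruction}]
Choose a vertex $v_j \notin S_i$ and a non-trivial element $b \in G_j$. The subgroup $G_i \ast G_j$ of $W$ has trivial center, so we may identify it with its image in $\Inn W$. Let $\sigma$ be a faithful representation of $\langle \Inn W, \Phi \rangle$ in $\GL_d(k)$, and write $B = \sigma(b)$.

For each word $\omega$ in the free group of rank two, consider the following polynomial in $T$:
$$\det\bigl(T - \omega(X, BXB^{-1})\bigr) - (T-1)^d, \qquad X \in \GL_d.$$
Let $\mathcal{Q}$ be the set of all coefficients of all these polynomials. Each $q \in \mathcal{Q}$ is a regular function of $X$ which vanishes at $X = 1$ and is unchanged when $X$ is conjugated by a matrix commuting with $B$. By the Hilbert basis theorem, there are $q_1, \dots, q_r \in \mathcal{Q}$ with the same common zeros as $\mathcal{Q}$. Define matrix coefficients $f_a$ on $G_i$ by $f_a(g) = q_a(\sigma(g))$.

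Let $\phi \in \Phi_i$. Since $\phi$ fixes $b$, the matrix $\sigma(\phi)$ commutes with $B$. Also $\sigma(\phi(g)) = \sigma(\phi)\sigma(g)\sigma(\phi)^{-1}$ for $g \in G_i$. Hence each $f_a$ is $\Phi_i$-invariant.

Suppose that $g \in G_i$ is a common zero of $f_1, \dots, f_r$. Then every element of $\sigma(\langle g, bgb^{-1} \rangle)$ is unipotent. By Kolchin's theorem, $\langle g, bgb^{-1} \rangle$ is nilpotent. But this group is the free product $\langle g \rangle \ast \langle bgb^{-1} \rangle$, which has trivial center. Hence $g = 1$, and Lemma \ref{Combine} provides the gauge.
\end{proof}

\section{A representation of $W \rtimes \Phi$}\label{RepresentationSection}

In this section we prove Theorem \ref{Representation}. The representation is defined in \S\ref{ConstructionSubsection} and shown to be faithful in \S\ref{FaithfulSubsection}.

\subsection{The construction}\label{ConstructionSubsection}

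For each $i$, let $f_i$ be a $\Phi_i$-invariant gauge on $G_i$. We may assume that all the $f_i$ take values in one field $k$. Introduce an indeterminate $t_{ij}$ for each \emph{ordered} pair $(i,j)$ with $v_j \notin S_i$, and set $t_{ij} = 0$ when $v_j \in S_i$. Let $R$ be the polynomial ring over $k$ in these indeterminates.

Let $V_i, u_i, \eps_i$ be given by Lemma \ref{Module}, with scalars extended to $R$, and let $V = V_1 \oplus \dots \oplus V_N$. Write $\mathrm{pr}_i \colon V \to V_i$ for the coordinate projection, and regard $\eps_i$ as a form on $V$ which vanishes on the other summands. Note that $\eps_j(u_l) = 0$ for all $j$ and $l$. Define
$$\lambda_i = \sum_j t_{ij} \eps_j, \qquad \pi_i(z) = \mathrm{pr}_i(z) + \lambda_i(z) u_i \quad (z \in V).$$
Since $\lambda_i$ vanishes on $V_i$, the map $\pi_i$ is another projection of $V$ onto $V_i$. For $g \in G_i$, put
$$\rho(g) = 1 + (g-1)\pi_i.$$
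For $\phi = (\phi_1, \dots, \phi_N) \in \Phi$, let $\rho(\phi)$ act on each $V_i$ by $\phi_i$.

\begin{lem}
These formulas define a representation $\rho$ of $W \rtimes \Phi$ on $V$.
\end{lem}

\begin{proof}
For $g \in G_i$, the map $\rho(g)$ acts as $g$ on $V_i$ and as the identity on the complement $\ker \pi_i$. So $\rho$ is a homomorphism on $G_i$. If $v_i$ and $v_j$ are adjacent, then $\pi_i(V_j) = \pi_j(V_i) = 0$. For $g \in G_i$ and $h \in G_j$, both products of $\rho(g) - 1$ and $\rho(h) - 1$ then vanish, so $\rho(g)$ and $\rho(h)$ commute. Finally, $\rho(\phi)$ fixes each $u_j$ and each $\eps_j$, so it commutes with $\pi_i$. It follows that $\rho(\phi)\rho(g)\rho(\phi)^{-1} = \rho(\phi(g))$.
\end{proof}

\subsection{Faithfulness}\label{FaithfulSubsection}

Fix $i$. We first describe how $V_i$ is moved by an element which does not involve $G_i$. For $y \in W(\Gamma \setminus \{v_i\})$, define
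\begin{equation}\label{DefinitionOfF}
F_i(y) = \sum_{j, l} t_{ij}\, t_{li}\, \eps_j(\rho(y) u_l).
\end{equation}

\begin{lem}\label{Transfer}
Let $y \in W(\Gamma \setminus \{v_i\})$ and $z \in V_i$. Then:
\begin{enumerate}
\item $\eps_i \circ \rho(y) = \eps_i$ and $\rho(y) u_i = u_i$;
\item $\lambda_i(\rho(y) z) = \eps_i(z) F_i(y)$;
\item if $\eps_j(\rho(y) u_j) \neq 0$ for some $v_j \notin S_i$, then $F_i(y) \neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $\rho(y) - 1$ lies in $V' = \bigoplus_{j \neq i} V_j$, which gives the first equality of (1). Let $w = \sum_l t_{li} u_l$. For $j \neq i$ we have
$$\pi_j(z) = t_{ji}\, \eps_i(z) u_j \quad \text{and} \quad \pi_j(w) = t_{ji} u_j.$$
So $z - \eps_i(z) w$ is fixed by $G_j$ for each $j \neq i$, and therefore
$$\rho(y) z = z + \eps_i(z)\bigl(\rho(y) w - w\bigr).$$
Taking $z = u_i$ completes (1). Since $\lambda_i(z) = \lambda_i(w) = 0$ and $\lambda_i(\rho(y)w) = F_i(y)$, applying $\lambda_i$ gives (2).

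The action of $W(\Gamma \setminus \{v_i\})$ on $V'$ involves no indeterminate with an index equal to $i$. Hence, for $v_j \notin S_i$, the coefficient of $t_{ij} t_{ji}$ in (\ref{DefinitionOfF}) is $\eps_j(\rho(y) u_j)$. This proves (3).
\end{proof}

Call the total degree in $t_{i1}, \dots, t_{iN}$ the \emph{$i$-degree}. For $y \in W(\Gamma \setminus \{v_i\})$, the entries of $\rho(y)$ do not involve these indeterminates. For $g \in G_i$, the entries of $\rho(g)$ have $i$-degree at most one, and the part of $\rho(g)$ of $i$-degree one is the map
\begin{equation}\label{LeadingPart}
z \mapsto \lambda_i(z)\,(g-1)u_i.
\end{equation}
Observe that $\eps_i((g-1)u_i) = \eps_i(gu_i) = f_i(g)$.

\begin{prop}\label{Nonvanishing}
If $x \in W$ and $v_i \in \supp x$, then $\eps_i(\rho(x) u_i) \neq 0$.
\end{prop}

\begin{proof}
We use induction on the number of vertices of $\Omega = \supp x$. Write
$$x = y_0\, g_1\, y_1 \cdots g_m\, y_m, \qquad g_a \in G_i, \quad y_a \in W(\Omega \setminus \{v_i\}),$$
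with $m$ as small as possible. Then $m \geq 1$ and each $g_a$ is non-trivial. If $0 < a < m$, then $y_a \notin W(L_i)$, since otherwise $g_a$ and $g_{a+1}$ could be merged. So $\supp y_a$ contains a vertex outside $S_i$. By the inductive hypothesis and Lemma \ref{Transfer}(3), $F_i(y_a) \neq 0$.

By Lemma \ref{Transfer}(1),
$$\eps_i(\rho(x)u_i) = \eps_i\bigl(\rho(g_1)\rho(y_1) \cdots \rho(g_{m-1})\rho(y_{m-1})\, g_m u_i\bigr).$$
The part of this polynomial of $i$-degree $m-1$ is obtained by replacing each of $\rho(g_1), \dots, \rho(g_{m-1})$ by the corresponding map (\ref{LeadingPart}). By Lemma \ref{Transfer}(2), it equals
$$f_i(g_1) \cdots f_i(g_m)\, F_i(y_1) \cdots F_i(y_{m-1}).$$
This is a product of non-zero elements of the integral domain $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Representation}]
Suppose that $\rho(x\phi) = 1$, where $x \in W$ and $\phi \in \Phi$. For each $i$,
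$$\eps_i(\rho(x)u_i) = \eps_i(\rho(x\phi)u_i) = \eps_i(u_i) = 0.$$
By Proposition \ref{Nonvanishing}, $x = 1$. By Lemma \ref{Module}, $\phi = 1$. Thus $\rho$ is a faithful representation over the field of fractions of $R$.
\end{proof}

The same calculation, applied to traces, shows that invariant gauges pass from the vertex groups to the graph product.

\begin{prop}\label{Closure}
Suppose also that $\Inn G_i \leq \Phi_i$ for each $i$. Then $W$ has a $\langle \Inn W, \Phi \rangle$-invariant gauge in characteristic $p$.
\end{prop}

\begin{proof}
Let $r_i \colon W \to G_i$ be the retraction. The functions $f_i \circ r_i$ and $x \mapsto \tr(\rho(x) - 1)$ are invariant matrix coefficients which vanish at $1$. By Lemma \ref{Combine}, it suffices to show that they have no other common zero.

Let $x \neq 1$. After conjugating, assume that $\Omega = \supp x$ has as few vertices as possible. If $\Omega$ is complete, then some $r_i(x)$ is non-trivial and we are done. Otherwise choose $v_i \in \Omega$ with $\Omega \not\subseteq S_i$. Among all expressions $g_1 y_1 \cdots g_m y_m$ for conjugates of $x$, with $m \geq 1$, $g_a \in G_i$ and $y_a \in W(\Omega \setminus \{v_i\})$, choose one with $m$ minimal. Then $g_a \neq 1$ and $y_a \notin W(L_i)$ for each $a$. This follows from the minimality of $\Omega$ when $m = 1$, and from that of $m$ when $m > 1$. The part of $\tr \rho(x)$ of $i$-degree $m$ is
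$$f_i(g_1) \cdots f_i(g_m)\, F_i(y_1) \cdots F_i(y_m).$$
It is non-zero by Proposition \ref{Nonvanishing} and Lemma \ref{Transfer}(3). Hence $\tr(\rho(x) - 1) \neq 0$.
\end{proof}

\section{The group $\AutP$ in the case that $\Gamma$ has no SIL}\label{NoSILSection}

In this section we prove Theorem \ref{Main} and Corollary \ref{FullAut}. We apply Theorem \ref{Representation} to a larger graph product, which has one vertex for each family $\chi_{iK}$ of partial conjugations.

For cyclic vertex groups, the following lemma is contained in \cite{GPR} and \cite{CRSV}.

\begin{lem}\label{Commuting}
Suppose that $\Gamma$ has no SIL. Let $K$ be a component of $\Gamma \setminus S_i$ and $Q$ a component of $\Gamma \setminus S_j$, with $(i,K) \neq (j,Q)$. If $v_j \notin K$, then $\chi_{iK}(g)$ and $\chi_{jQ}(h)$ commute for all $g \in G_i$ and $h \in G_j$.
\end{lem}

\begin{proof}
Write $\alpha = \chi_{iK}(g)$ and $\beta = \chi_{jQ}(h)$. By hypothesis, $\alpha$ fixes $h$. If $v_j \in S_i$, then $\beta$ fixes $g$, and either $K \cap Q = \emptyset$ (when $i = j$) or $g$ and $h$ commute (when $i \neq j$). In both cases $\alpha\beta = \beta\alpha$.

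Now let $v_j \notin S_i$. Since $v_j$ lies in a component of $\Gamma \setminus S_i$ other than $K$, we have $K \cap S_j = \emptyset$. Each vertex outside $K$ with a neighbor in $K$ lies in $L_i$. If all such vertices were also in $L_j$, then $K$ would be a component of $\Gamma \setminus (L_i \cap L_j)$, and $\Gamma$ would have a SIL. So one of them lies outside $S_j$. Therefore $K$ and $v_i$ lie in the same component of $\Gamma \setminus S_j$.

If this component is not $Q$, then $K \cap Q = \emptyset$ and $\beta$ fixes $g$, so $\alpha\beta = \beta\alpha$. If it is $Q$, then both $\alpha\beta$ and $\beta\alpha$ conjugate the vertex groups of $K$ by $hg$, conjugate those of $Q \setminus K$ by $h$, and fix the rest.
\end{proof}

\begin{defn}[cf.\ \cite{CRSV}]\label{BlowUp}
Let $\widetilde{\Gamma}$ be the graph whose vertices are the pairs $(i,K)$ with $K$ a component of $\Gamma \setminus S_i$. Distinct vertices $(i,K)$ and $(j,Q)$ are adjacent unless $v_j \in K$ and $v_i \in Q$. Let $\widetilde{W}$ be the graph product over $\widetilde{\Gamma}$ with a copy of $G_i$ at the vertex $(i,K)$. For $g \in G_i$, write $g_K$ for the corresponding element of this copy. Let
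$$E = \widetilde{W} \rtimes \Phi,$$
where $\Phi_i$ acts simultaneously on all the copies of $G_i$.
\end{defn}

Suppose that $\Gamma$ has no SIL. The map $g \mapsto \chi_{iK}(g^{-1})$ is a homomorphism on $G_i$, and $\phi\, \chi_{iK}(g)\, \phi^{-1} = \chi_{iK}(\phi(g))$ for $\phi \in \Phi$. By Lemma \ref{Commuting}, there is therefore a surjective homomorphism
$$\theta \colon E \to \AutP, \qquad \theta(g_K) = \chi_{iK}(g^{-1}), \quad \theta(\phi) = \phi.$$
We now lift the inner automorphisms to $E$. For $g \in G_i$, let $c_g \in \Phi_i$ be conjugation by $g$ on $G_i$, and put
$$\iota(g) = c_g \prod_K (g^{-1})_K,$$
where the product is over the components of $\Gamma \setminus S_i$. The factors in this expression commute with one another.

\begin{lem}\label{Lift}
The map $\iota$ extends to a homomorphism $W \to E$ whose image is normal. For each $x \in W$, the automorphism $\theta(\iota(x))$ is conjugation by $x$.
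\end{lem}

\begin{proof}
For $h \in G_i$, the element $\iota(h)$ centralizes each copy of $G_i$. Hence, for $g, h \in G_i$,
$$\iota(g)\iota(h) = c_g\, \iota(h) \prod_K (g^{-1})_K = c_{gh} \prod_K (h^{-1}g^{-1})_K = \iota(gh).$$
If $v_i$ and $v_j$ are adjacent, then $(i,K)$ and $(j,Q)$ are adjacent for all $K$ and $Q$, so $\iota(G_i)$ and $\iota(G_j)$ commute. Thus $\iota$ extends to $W$. The automorphism $\theta(\iota(g)) = c_g \prod_K \chi_{iK}(g)$ agrees with conjugation by $g$ on each vertex group, which gives the last assertion.

It remains to prove normality. For $\phi \in \Phi$ and $h \in G_j$ we have $\phi\, \iota(h)\, \phi^{-1} = \iota(\phi(h))$. Let $g \in G_i$. If $j = i$, then $g_K$ commutes with $\iota(h)$, as noted above. If $j \neq i$ and $v_j \notin K$, then $(i,K)$ is adjacent to every $(j,Q)$, and again $g_K$ commutes with $\iota(h)$. If $v_j \in K$, then every factor of $\iota(g)$ other than $(g^{-1})_K$ commutes with $\iota(h)$, and so
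$$g_K\, \iota(h)\, g_K^{-1} = \iota(g)^{-1} \iota(h)\, \iota(g) \in \iota(W). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $\AutP$ contains $\Inn W$ and $\Phi$, Theorem \ref{Obstruction} shows that (1) implies (2).

Assume (2). A central vertex $v_i$ contributes a direct factor $G_i$ to $W$ and a direct factor $\Phi_i$ to $\AutP$. Deleting it creates no SIL and no new central vertex. So we may assume that there are no central vertices, and hence that $W$ has trivial center.

Apply Theorem \ref{Representation} to $\widetilde{W}$, with the group $\Phi_i$ at each vertex $(i,K)$. The resulting linear group contains $E$, so $E$ is linear in characteristic $p$. By Lemma \ref{Lift}, $\theta$ maps the normal subgroup $\iota(W)$ isomorphically onto $\Inn W$. It follows that
$$e\, \iota(x)\, e^{-1} = \iota\bigl(\theta(e)(x)\bigr) \quad \text{for all } e \in E \text{ and } x \in W,$$
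since both sides lie in $\iota(W)$ and have the same image under $\theta$. Thus the kernel of $\theta$ is the centralizer of $\iota(W)$. By Lemma \ref{Quotient}, $\AutP$ is linear in characteristic $p$.
\end{proof}

Call an automorphism of $W$ \emph{local} if it permutes the subgroups $G_1, \dots, G_N$. Genevois and Martin \cite{GM} proved the following two statements. An automorphism which permutes the conjugacy classes of the vertex groups is a product of inner automorphisms, partial conjugations and local automorphisms. If $\Gamma$ is connected, has no vertex of valence less than two and has girth at least five, then every automorphism of $W$ is such a product.

\begin{proof}[Proof of Corollary \ref{FullAut}]
Take $\Phi_i = \Aut G_i$. In case (b), the Kurosh subgroup theorem shows that every automorphism permutes the conjugacy classes of $G_1$ and $G_2$. So in both cases $\Aut W$ is generated by $\AutP$ and the local automorphisms. The local automorphisms normalize $\AutP$ and contain $\Phi$ with finite index. Hence $\AutP$ has finite index in $\Aut W$.

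In neither case does $\Gamma$ have a central vertex. In case (a), each $L_i \cap L_j$ with $i \neq j$ has at most one vertex, so its complement is connected and there is no SIL. In case (b) there is no SIL because there are only two vertices. Now apply Theorem \ref{Main}.
\end{proof}

\section{Applications}\label{ApplicationsSection}

In this section we decide the existence of invariant gauges for several classes of groups and draw the consequences. We begin with some ways of producing gauges.

\begin{lem}\label{Producing}
The following hold in each characteristic.
\begin{enumerate}
\item If $G$ has a faithful representation in which no non-trivial element is unipotent, then $G$ has an $\Inn G$-invariant gauge.
\item If $G$ has a $\Psi_0$-invariant gauge and $\Psi_0$ has finite index in $\Psi$, then $G$ has a $\Psi$-invariant gauge.
\item The property of having a gauge invariant under inner automorphisms passes to subgroups and to overgroups of finite index.
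\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{Combine} to the coefficients of $\det(T - g) - (T-1)^d$. For (2), take the product of the finitely many functions $f \circ \psi$ with $\psi \in \Psi$. For subgroups in (3), restrict the gauge. For overgroups, we may assume that the subgroup $G_0$ is normal in $G$. By (2), $G_0$ has a gauge invariant under conjugation by $G$. Extend it by the value $1$ on $G \setminus G_0$. The result is the sum of a matrix coefficient of an induced representation and a function on $G/G_0$, so it is a gauge.
\end{proof}

\begin{cor}\label{Special}
Suppose that $\Gamma$ has no SIL and that each $G_i$ has a subgroup of finite index which embeds in a finitely generated right-angled Artin group. Then $\AutZ$ is linear in every characteristic.
\end{cor}

\begin{proof}
The group $\Z$ has a gauge in each characteristic, namely $n \mapsto s^n - 1$ with $s$ an indeterminate. By Proposition \ref{Closure} and Lemma \ref{Producing}(3), each $G_i$ has an $\Inn G_i$-invariant gauge. By Lemma \ref{Module}, $\Inn G_i$ is linear in the same characteristic. Apply Theorem \ref{Main}.
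\end{proof}

We turn to groups without invariant gauges. Given a $\Psi$-invariant gauge $f$ on $G$, extend scalars to an algebraically closed field and identify $G$ with its image in $\GL(V)$, with $V$ as in Lemma \ref{Module}. Then $f$ is the restriction of the regular function $X \mapsto \eps(Xu)$. Closures below are Zariski closures in $\GL(V)$; see \cite{Borel} for the standard facts we use about them.

\begin{lem}\label{Null}
Let $x, y \in G$. If $x^n y$ lies in the closure of the $\Psi$-orbit of $x^n$ for each $n \geq 1$, then $y = 1$.
\end{lem}

\begin{proof}
The function $f$ is constant on the closure of each orbit. So the regular function $X \mapsto f(Xy) - f(X)$ vanishes on the positive powers of $x$. The closure of a non-empty subsemigroup of $\GL(V)$ is a subgroup, so this function also vanishes at $1$. Hence $f(y) = f(1) = 0$.
\end{proof}

\begin{prop}\label{SolvableGauge}
If $G$ has an $\Inn G$-invariant gauge in characteristic $0$, then each finitely generated solvable subgroup of $G$ is virtually abelian.
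\end{prop}

\begin{proof}
Suppose not. Passing to a subgroup of finite index, we obtain a non-abelian finitely generated solvable subgroup $H \leq G$ with connected closure. By the Lie--Kolchin theorem, $[H,H]$ is unipotent. If $[H,H]$ is not abelian, replace $H$ by the subgroup generated by two non-commuting elements of $[H,H]$. That subgroup is unipotent, so it is nilpotent and, in characteristic $0$, has connected closure. Thus we may assume that $H$ is metabelian or nilpotent.

In either case $H$ has an abelian normal subgroup $A$ which is its own centralizer in $H$. In the first case take a maximal abelian subgroup containing $[H,H]$, and in the second take a maximal abelian normal subgroup. The index of $A$ is infinite, since otherwise $A$ would be dense in $H$ and $H$ would be abelian. So the finitely generated solvable group $H/A$ has an element of infinite order. Let $x \in H$ represent one. Replacing $x$ by a power, assume that the closure $C$ of $\langle x \rangle$ is connected. Since $x \notin A$, there is $a \in A$ with
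$$y := x^{-1} a x a^{-1} \neq 1.$$

Let $U$ be the closure of $A$. It is commutative and normalized by $C$. For $n \geq 1$, the map $z \mapsto x^{-n} z x^n z^{-1}$ is an endomorphism of $U$. Its image $U_n$ is closed and normalized by $C$. The elements of $C$ which act trivially on $U/U_n$ form a closed subgroup containing $x^n$. This subgroup has finite index in the connected group $C$, so it is all of $C$. In particular $y \in U_n$. The conjugates of $x^n$ by elements of $A$ are dense in $x^n U_n$. So Lemma \ref{Null} gives $y = 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Solvable}]
The first statement follows from Theorem \ref{Obstruction} and Proposition \ref{SolvableGauge}. It gives one direction of the second statement, and Corollary \ref{Special} gives the other.
\end{proof}

\begin{rem}\label{Polycyclic}
In positive characteristic unipotent elements have finite order, so a polycyclic linear group is virtually abelian. Together with Proposition \ref{SolvableGauge}, this gives the following. If $G$ contains a polycyclic group which is not virtually abelian, then $G$ has no $\Inn G$-invariant gauge in any characteristic.
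\end{rem}

\begin{prop}\label{AbelianGauge}
Let $G$ be a finitely generated abelian group. In each characteristic, $G$ has an $\Aut G$-invariant gauge if and only if its torsion-free rank is at most one.
\end{prop}

\begin{proof}
If the rank is at most one, then $\Aut G$ is finite. Since $G$ is linear in each characteristic, Lemma \ref{Producing}(2) applies with $\Psi_0$ trivial.

Otherwise write $G = \langle a \rangle \times \langle b \rangle \times G'$, with $a$ and $b$ of infinite order, and suppose that there is an invariant gauge. Choose $m \geq 1$ so that $\langle b^m \rangle$ has connected closure. Powers of the automorphism $a \mapsto ab$ show that the orbit of $a^{mn}$ contains $a^{mn} \langle b^{mn} \rangle$. For each $n \geq 1$, the closure of this coset contains $a^{mn} b^m$. Lemma \ref{Null}, with $x = a^m$, gives $b^m = 1$. This is a contradiction.
\end{proof}

In the next proof we use Mostow rigidity, Margulis' arithmeticity theorem and the Godement compactness criterion, all of which are presented in \cite{Morris}.

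\begin{prop}\label{LatticeGauge}
A cocompact higher rank lattice $\Lambda$ has an $\Aut \Lambda$-invariant gauge in characteristic $0$. A non-cocompact one has no $\Inn \Lambda$-invariant gauge in any characteristic.
\end{prop}

\begin{proof}
If $\Lambda$ is cocompact, then its adjoint representation is faithful and has no non-trivial unipotent elements. By Mostow rigidity, $\Out \Lambda$ is finite. Apply Lemma \ref{Producing}(1) and (2).

If $\Lambda$ is not cocompact, then it is commensurable with $\mathbf{G}(\Z)$ for an adjoint $\mathbb{Q}$-simple group $\mathbf{G}$ of positive $\mathbb{Q}$-rank and real rank at least two. By Remark \ref{Polycyclic}, it suffices to find a polycyclic subgroup of $\mathbf{G}(\Z)$ which is not virtually abelian. Let $\mathbf{U}$ be the unipotent radical of a minimal parabolic $\mathbb{Q}$-subgroup. If $\mathbf{U}$ is not commutative, take $\mathbf{U}(\Z)$. If it is commutative, then $\mathbf{G}$ has $\mathbb{Q}$-rank one. The anisotropic part $\mathbf{M}$ of a Levi factor then has positive real rank, so its cocompact lattice $\mathbf{M}(\Z)$ contains an element $x$ of infinite order. Since $\mathbf{M}$ acts faithfully on $\mathbf{U}$, the group $\mathbf{U}(\Z) \rtimes \langle x \rangle$ is not virtually abelian.
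\end{proof}

\begin{proof}[Proof of Corollary \ref{Lattices}]
On a finite group, the characteristic function of the non-identity elements is a gauge invariant under all automorphisms. Combine this with Propositions \ref{AbelianGauge} and \ref{LatticeGauge} and Corollary \ref{FullAut}.
\end{proof}

Our last application is topological. For a closed oriented $3$-manifold $M$, write $\operatorname{Mod}(M)$ for the group of isotopy classes of orientation-preserving diffeomorphisms. The natural map $\operatorname{Mod}(M) \to \Out \pi_1 M$ has finite kernel, generated by twists along spheres \cite[\S 2]{HW}.

\begin{cor}\label{Manifolds}
Let $M = M_1 \# M_2 \# M_3$, where the $M_i$ are closed oriented $3$-manifolds which are not simply connected. If $M_1$ has Nil or Sol geometry, then $\operatorname{Mod}(M)$ is not linear.
\end{cor}

\begin{proof}
Let $G_i = \pi_1 M_i$. The group $G_1$ is polycyclic and not virtually abelian. By Theorem \ref{Obstruction} and Remark \ref{Polycyclic}, $\Aut^0(G_1 \ast G_2)$ is not linear. Extend its elements by the identity on $G_3$. This embeds it in $\Out \pi_1 M$, because only the trivial element both centralizes $G_3$ and normalizes $G_1 \ast G_2$.

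The image is generated by mapping classes. The partial conjugations are induced by sliding one summand around a loop in the other. The elements of $\Inn G_i$ are induced by moving the ball along which $M_i$ is attached around a loop in $M_i$. Hence a subgroup of $\operatorname{Mod}(M)$ maps onto $\Aut^0(G_1 \ast G_2)$ with finite kernel. The quotient of a linear group by a finite normal subgroup is linear \cite[Theorem 6.8]{Borel}, so $\operatorname{Mod}(M)$ is not linear.
\end{proof}

\appendix
\section{An example}\label{ExampleSection}

Let $\Gamma$ be the path with consecutive vertices $v_1, \dots, v_5$. It has no SIL and no central vertex. The graph $\Gamma \setminus S_3$ has the two components $\{v_1\}$ and $\{v_5\}$, and each other $\Gamma \setminus S_i$ is connected. So $\widetilde{\Gamma}$ has six vertices, which we abbreviate to $1, 2, 3', 3'', 4, 5$, where $3' = (3, \{v_1\})$ and $3'' = (3, \{v_5\})$. Its non-adjacent pairs are
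$$\{1, 3'\}, \quad \{1,4\}, \quad \{1,5\}, \quad \{2,4\}, \quad \{2,5\}, \quad \{3'', 5\}.$$

Take $G_i = \Z$ and $\Phi_i = \{\pm 1\}$ for $i \neq 3$. The function $n \mapsto n^2$ is an invariant gauge, and its translates span a space of dimension three. Linearity now depends only on the pair $(G_3, \Phi_3)$.
\begin{enumerate}
\item Let $G_3 = \Z^2$, and let $\Phi_3$ be the group of signed permutations of the coordinates. Then $(a,b) \mapsto a^2 + b^2$ is an invariant gauge, and its translates span a space of dimension four. The construction of \S\ref{RepresentationSection} gives a faithful representation of $E$ of dimension $4 \cdot 3 + 2 \cdot 4 = 20$, and $\AutP$ is linear.
\item Let $G_3 = \Z^2$ and $\Phi_3 = \GL_2(\Z)$. By Proposition \ref{AbelianGauge}, $\AutP$ is not linear.
\item Let $G_3$ be the integral Heisenberg group and $\Phi_3 = \Inn G_3$. By Remark \ref{Polycyclic}, $\AutP$ is not linear.
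\end{enumerate}
In all three cases $W$, $\Phi$ and the groups $G_i \rtimes \Phi_i$ are linear in characteristic $0$.

\begin{thebibliography}{99}

\bibitem{AM1} J. Aramayona and C. Mart\'inez-P\'erez. On the first cohomology of automorphism groups of graph groups. arXiv:1504.07449.

\bibitem{AM2} J. Aramayona and C. Mart\'inez-P\'erez. Representations of pure symmetric automorphism groups of RAAGs. arXiv:1710.01065.

\bibitem{AG} N. Avni and T. Gelander. Cosets with constant characteristic polynomial. arXiv:2609.27204.

\bibitem{Bardakov} V. G. Bardakov. Linear representations of the group of conjugating automorphisms and the braid groups of some manifolds. \emph{Sibirsk. Mat. Zh.} 46 (2005), 17--31.

\bibitem{BdlN} F. Berlai and J. de la Nuez Gonz\'alez. Linearity of graph products. arXiv:1906.11958.

\bibitem{Borel} A. Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.

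\bibitem{CRSV} R. Charney, K. Ruane, N. Stambaugh and A. Vijayan. The automorphism group of a graph product with no SIL. \emph{Illinois J. Math.} 54 (2010), 249--262.

\bibitem{FP} E. Formanek and C. Procesi. The automorphism group of a free group is not linear. \emph{J. Algebra} 149 (1992), 494--499.

\bibitem{GM} A. Genevois and A. Martin. Automorphisms of graph products of groups from a geometric perspective. \emph{Proc. London Math. Soc.} 119 (2019); arXiv:1809.08091.

\bibitem{Green} E. R. Green. \emph{Graph Products of Groups}. Ph.D. thesis, University of Leeds, 1990.

\bibitem{GPR} M. Gutierrez, A. Piggott and K. Ruane. On the automorphisms of a graph product of abelian groups. \emph{Groups Geom. Dyn.} 6 (2012), 125--153.

\bibitem{Hanany} L. Hanany. Representations of $\Aut(F_n)$ and the baby Wiegold conjecture. arXiv:2612.18979.

\bibitem{HW} A. Hatcher and N. Wahl. Stabilization for mapping class groups of $3$-manifolds. \emph{Duke Math. J.} 155 (2010), 205--269.

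\bibitem{Humphries} S. P. Humphries. On representations of Artin groups and the Tits conjecture. \emph{J. Algebra} 169 (1994), 847--862.

\bibitem{Kourovka} E. I. Khukhro and V. D. Mazurov, editors. \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}. arXiv:1401.0300.

\bibitem{Morris} D. Witte Morris. \emph{Introduction to Arithmetic Groups}. Deductive Press, 2015.

\bibitem{Nisnevich} V. L. Nisnevich. \"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind. \emph{Mat. Sbornik} 8 (1940), 395--403.

\bibitem{Shalen} P. B. Shalen. Linear representations of certain amalgamated products. \emph{J. Pure Appl. Algebra} 15 (1979), 187--197.

\end{thebibliography}

\end{document}
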